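\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}[section]

\def\bbc{{\mathbb C}}
\def\bbp{{\mathbb P}}
\def\bbr{{\mathbb R}}
\def\bbt{{\mathbb T}}
\def\bbz{{\mathbb Z}}
\def\bfE{{\bf E}}
\def\bfS{{\bf S}}
\def\bfV{{\bf V}}
\def\bfw{{\bf w}}
\def\cald{{\mathcal D}}
\def\calf{{\mathcal F}}
\def\caly{{\mathcal Y}}
\def\gt{{\mathfrak t}}
\def\EH{{\rm EH}}
\def\Emin{{\rm EH}_{\min}}
\def\Scal{{\rm Scal}}
\def\Hess{\operatorname{Hess}}
\def\vol{{\rm vol}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[CSC Sasaki Metrics and CR Yamabe Minimizers]{Constant Scalar Curvature Sasaki Metrics and CR Yamabe Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
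Legendre, Scarpa and T{\o}nnesen-Friedman asked whether a constant scalar curvature (CSC) Sasaki structure that minimizes the Einstein-Hilbert functional on the Sasaki cone is a torus invariant CR Yamabe minimizer, and if so, whether it is the only one. We show that both answers are negative, already for simply connected toric contact manifolds. In every odd dimension at least five we give examples where all minimizing rays are CSC, and yet the equivariant CR Yamabe invariant lies strictly below the minimum on the Sasaki cone. We also compute this invariant for an infinite family of non-Gorenstein structures on $S^2\times S^3$, some of which have exactly two minimizers.
\end{abstract}

\maketitle
\vspace{-7mm}

\tableofcontents

\section*{Introduction}
A basic problem about a metric of constant scalar curvature is to decide whether it minimizes the normalized total scalar curvature in its conformal class. For Einstein metrics this is settled by Obata's theorem \cite{Oba71}. The CR analogue is due to Jerison and Lee \cite{JeLe88} for the sphere and to Wang \cite{Wan15} for Sasaki-Einstein manifolds in general. Here we ask what happens for Sasaki metrics of constant scalar curvature (CSC).

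Let $(M^{2n+1},\cald)$ be a compact contact manifold of Sasaki type, acted on by a torus $\bbt$ whose Lie algebra $\gt$ contains a Sasaki Reeb field. For a $\bbt$-invariant CR structure $J$ and contact form $\eta$, the Einstein-Hilbert functional $\EH(\eta,J)$ is the total Tanaka-Webster scalar curvature divided by the volume to the power $n/(n+1)$. Put
$$\caly^\bbt(J)=\inf_\eta \EH(\eta,J),\qquad \caly^\bbt(M,\cald)=\sup_J\caly^\bbt(J),$$
where $\eta$ and $J$ are $\bbt$-invariant. We call a form attaining the infimum a {\it Yamabe minimizer}. On Sasaki structures $\EH$ depends only on the Reeb field, so it defines a function on the Sasaki cone $\gt^+$. The critical points of this function are the rays where the Sasaki-Futaki invariant vanishes \cite{Leg11b,BHLT17}. We denote its minimum by $\Emin$.

Clearly $\caly^\bbt(M,\cald)\leq\Emin$. Lahdili, Legendre and Scarpa \cite{LLS25} proved, when $\gt^+$ contains a regular Reeb field, that equality implies K-semistability. Conversely, they obtained equality from the existence of approximately CSC structures, provided that the average scalar curvature is non-positive. The positive case contains all toric contact manifolds of Reeb type, and these were studied recently by Legendre, Scarpa and T{\o}nnesen-Friedman. They posed the following question \cite[\S1.1]{LST26}, and singled out the case of a maximal torus, in particular the toric case.

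\medskip
\noindent{\bf Question}. {\it Let $(\eta,J)$ be a $\bbt$-invariant CSC Sasaki structure with Reeb field in $\gt$ and $\EH(\eta,J)=\Emin$. Is $\eta$ a Yamabe minimizer? If so, is it the unique one?}
\medskip

Examples in \cite{LST26} show that the hypothesis $\EH(\eta,J)=\Emin$ cannot be omitted. We show that it does not suffice for either conclusion. Theorems \ref{highthm}, \ref{fivethm}, \ref{onethm} and \ref{twinthm} together give

\medskip
\noindent{\bf Main Theorem}. {\it Each of the following occurs on infinitely many compact simply connected toric contact manifolds $(M^{2n+1},\cald)$.
\begin{enumerate}
\item For any given $n\geq2$: every ray that minimizes $\EH$ on $\gt^+$ has a toric CSC Sasaki structure, but
$$\caly^\bbt(M,\cald)<\Emin.$$
In particular, none of these structures is a Yamabe minimizer.
\item For $n=2$: exactly one ray minimizes $\EH$ on $\gt^+$, and it has a toric CSC Sasaki structure which is not even a local minimum of $\EH$ among $\bbt$-invariant contact forms.
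\item For $n=2$: some toric CR structure has exactly two Yamabe minimizers up to scale, and both are CSC Sasaki with $\EH=\Emin$.
\end{enumerate}}
\medskip

The restriction $n\geq 2$ is sharp. A toric CSC Sasaki 3-manifold is, up to transverse homothety, a finite quotient of the round sphere, and there \cite{JeLe88} gives a positive answer. Since CSC Sasaki structures are K-semistable \cite{CoSz18}, part (1) also shows that the criterion of \cite{LLS25} has no converse in the positive case.

\medskip
\noindent{\bf Corollary}. {\it In every odd dimension at least seven there are toric contact manifolds with a regular Reeb field that are K-semistable along every ray minimizing $\EH$, and for which $\caly^\bbt(M,\cald)<\Emin$.}
\medskip

The reason for (1) is the following. Suppose that two distinct rays minimize $\EH$ on $\gt^+$. If the contact form of one is a Yamabe minimizer for $J$, then so is that of the other, and both are CSC for the same $J$. They are then {\it twins} in the sense of \cite{BHLT25}, which is an overdetermined condition. In Section \ref{obssec} we turn this into a numerical obstruction that is uniform in $J$. It remains to find the global minima of $\EH$ on the whole Sasaki cone and CSC metrics for them. We do this for circle bundles over $\bbc\bbp^1\times\bbc\bbp^{n-1}$ in Section \ref{highsec}, using the weighted scalar curvature of Apostolov and Calderbank \cite{ApCa21}, and for five dimensional joins in Section \ref{fivesec}.

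Part (3) requires a positive result. In Section \ref{twinsec} we prove a sharp Sobolev inequality on $S^2\times S^2$. It shows that the homogeneous Sasaki structure over $\bbc\bbp^1\times\bbc\bbp^1$ is the unique Yamabe minimizer whenever the ratio of the two areas is at most $5$. Just beyond this ratio the minimizers are the two inhomogeneous CSC rays discovered by Legendre \cite{Leg11b}.

\section{The Toric Setting}\label{setsec}
We recall what we need from toric Sasaki geometry, and refer to \cite{Leg11b,LST26} for details.

\subsection{Contact Forms and Scalar Curvature}
Let $(M^{2n+1},\cald,\bbt)$ be a compact toric contact manifold of Reeb type. Fix a Reeb field in $\gt^+$, with contact form $\eta$. It slices the moment cone in a polytope $P=\{u_j\geq0\}\subset\bbr^n$, where the affine functions $u_j$, called {\it labels}, are the primitive normals of the cone. On the facet $u_j=0$ we have the measure $d\sigma$ defined by $du_j\wedge d\sigma=-dx$.

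Up to equivariant contactomorphism, the invariant CR structures $J$ are given by the smooth matrix valued functions $H$ on $P$ that are inverse Hessians of strictly convex functions in the interior and satisfy the boundary conditions of \cite{ACGT04}. These say that
\begin{equation}\label{bdry}
H(du_j,\cdot)=0,\qquad d\bigl(H(du_j,du_j)\bigr)=2\,du_j\qquad\text{on } u_j=0,
\end{equation}
and that $H$ is positive definite along the interior of each face. The transverse scalar curvature and Laplacian are
$$s=-\sum H_{ij,ij},\qquad \Delta f=-\sum (H_{ij}f_{,j})_{,i},$$
and integration by parts \cite{Don02} gives
\begin{equation}\label{parts}
\int_P sg\,dx=2\int_{\partial P}g\,d\sigma-\int_P\<H,\Hess g\>\,dx.
\end{equation}

The invariant contact forms are the $f^{-1}\eta$ with $f$ smooth and positive on $P$. The Sasaki cone $\gt^+$ corresponds to the positive affine functions, which we denote by $\ell$. Up to a universal constant the Tanaka-Webster scalar curvature of $f^{-1}\eta$ is \cite{ApCa21,LST26}
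\begin{equation}\label{scal}
\Scal(f)=fs-2(n+1)\Delta f-(n+1)(n+2)f^{-1}H(df,df).
\end{equation}

\subsection{The Einstein-Hilbert Functional}
For a positive function $f$ on $P$ set
$$\bfS(f)=2\int_{\partial P}f^{-n}d\sigma,\qquad \bfV(f)=\int_Pf^{-n-1}dx,\qquad \bfE(f)=\frac{\bfS(f)}{\bfV(f)^{n/(n+1)}}.$$
These do not involve $H$. By \eqref{parts} and \eqref{scal}, and up to a positive factor that is independent of $f$ and $H$ and which we suppress, $\EH(f^{-1}\eta,J)$ equals
\begin{align}
\EH_H(f)&=\bfV(f)^{-\frac n{n+1}}\int_P\Bigl(sf^{-n}+n(n+1)f^{-n-2}H(df,df)\Bigr)dx\label{EH1}\\
&=\bfE(f)+n\,\bfV(f)^{-\frac n{n+1}}\int_Pf^{-n-1}\<H,\Hess f\>\,dx.\label{EH2}
\end{align}
Formula \eqref{EH2} is from \cite{LST26}. It shows that $\Emin$ is the minimum of $\bfE$ on positive affine functions. The first variation of \eqref{EH1} is
\begin{equation}\label{firstvar}
(d\,\EH_H)_f(g)=-n\,\bfV(f)^{-\frac n{n+1}}\int_P\bigl(\Scal(f)-c_f\bigr)f^{-n-2}g\,dx,
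\end{equation}
where $c_f$ is the mean of $\Scal(f)$ for the measure $f^{-n-1}dx$.

For affine $\ell$ we have $c_\ell=\bfS(\ell)/\bfV(\ell)$, and we define the {\it weighted Futaki functional}
$$\calf_\ell(g)=2\int_{\partial P}\ell^{-n-1}g\,d\sigma-c_\ell\int_P\ell^{-n-2}g\,dx.$$
Then for every continuous $g$
\begin{equation}\label{dE}
d\bfE_\ell(g)=-n\,\bfV(\ell)^{-\frac n{n+1}}\calf_\ell(g).
\end{equation}
In particular, if $\ell$ minimizes $\bfE$ on $\gt^+$, then $\calf_\ell$ vanishes on affine functions.

\section{The Obstruction from Two Minimizing Rays}\label{obssec}
The second term of \eqref{EH2} is linear in $H$, but there is no a priori bound on $H$. We therefore use two test functions at once, chosen so that the sum of their $H$-dependent terms has a sign.

\begin{proposition}\label{obs}
Let $\ell_1,\ell_2\in\gt^+$ both minimize $\bfE$, scaled so that $\bfV(\ell_1)=\bfV(\ell_2)$. For $t>0$ put
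$$h_t=\max(\ell_1-t\ell_2,0),\qquad D(t)=t^{n+1}\calf_{\ell_1}(h_t)-\calf_{\ell_2}(h_t).$$
If $D$ does not vanish identically, then $\caly^\bbt(M,\cald)<\Emin$.
\end{proposition}

\begin{proof}
Since $D$ is continuous, there is $\psi\in C^\infty_c(0,\infty)$ that does not change sign and satisfies $\int\psi D\,dt>0$. For $\delta>0$ put $\psi_\delta=\psi+\delta|\psi|$, which is smooth, and
$$g_1=\int\psi(t)\,t^{n+1}h_t\,dt,\qquad g_2=\int\psi_\delta(t)\,h_t\,dt.$$
We fix $\delta$ so small that $\calf_{\ell_1}(g_1)>\calf_{\ell_2}(g_2)$.

Let $\theta=\ell_1/\ell_2$. Each $g_i$ has the form $\ell_2\,G(\theta)$ with $G$ smooth, and the Hessian of such a function is $\ell_2\,G''(\theta)\,d\theta\otimes d\theta$. Thus
$$\Hess g_1=\ell_2\,\theta^{n+1}\psi(\theta)\,d\theta\otimes d\theta,\qquad \Hess g_2=\ell_2\,\psi_\delta(\theta)\,d\theta\otimes d\theta.$$
For small $\epsilon>0$ let $f_1=\ell_1+\epsilon g_1$ and $f_2=\ell_2-\epsilon g_2$. By \eqref{EH2}, for every $H$,
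$$\EH_H(f_1)+\EH_H(f_2)=\bfE(f_1)+\bfE(f_2)+n\epsilon\int_P\ell_2\,K_\epsilon\,H(d\theta,d\theta)\,dx,$$
where
\begin{align*}
K_\epsilon&=\frac{\theta^{n+1}\psi(\theta)}{f_1^{n+1}\,\bfV(f_1)^{n/(n+1)}}-\frac{\psi_\delta(\theta)}{f_2^{n+1}\,\bfV(f_2)^{n/(n+1)}}\\
&=|\psi(\theta)|\Bigl(-\frac{\delta}{\ell_2^{n+1}\,\bfV(\ell_2)^{n/(n+1)}}+O(\epsilon)\Bigr).
\end{align*}
The error is uniform on $P$ and does not involve $H$. So $K_\epsilon\leq0$ for small $\epsilon$. Moreover, by \eqref{dE},
$$\bfE(f_1)+\bfE(f_2)=2\Emin-n\epsilon\,\bfV(\ell_2)^{-\frac n{n+1}}\bigl(\calf_{\ell_1}(g_1)-\calf_{\ell_2}(g_2)\bigr)+O(\epsilon^2).$$
Hence one choice of $\epsilon$ gives $\caly^\bbt(J)\leq\frac12\bigl(\bfE(f_1)+\bfE(f_2)\bigr)<\Emin$ for all $J$.
\end{proof}

\section{The Circle Bundles over $\bbc\bbp^1\times\bbc\bbp^{n-1}$}\label{highsec}

\subsection{The Admissible Construction}
We need the simplest case of the weighted admissible construction of \cite{AMT22}, which was applied to Sasaki cones in \cite{ApCa21,BoTo21}. The positivity argument goes back to Hwang \cite{Hwa94} and Guan \cite{Gua95}. We give the proof because we use the formula for the profile.

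Let $P=[x_-,x_+]\times\Sigma$, where the end facets have labels $(x-x_-)/\beta_-$ and $(x_+-x)/\beta_+$. Suppose that the labelled polytope $\Sigma$ carries a structure $H_\Sigma$ of constant scalar curvature $s_0$.

\begin{lemma}\label{profile}
Let $\ell=\ell(x)$ be a positive affine function such that $\calf_\ell$ vanishes on affine functions. For $\xi\in[x_-,x_+]$ define
\begin{equation}\label{Adef}
A(\xi)=\frac{\ell(\xi)^{n+1}}{\vol(\Sigma)}\,\calf_\ell\bigl(\max(x-\xi,0)\bigr).
\end{equation}
Then $A>0$ on $(x_-,x_+)$, and
\begin{equation}\label{ode}
(\ell^{-n-1}A)''=s_0\ell^{-n-1}-c_\ell\,\ell^{-n-2},\quad A(x_\pm)=0,\quad A'(x_\pm)=\mp2\beta_\pm.
\end{equation}
Consequently $H=A\oplus H_\Sigma$ satisfies \eqref{bdry}, and $\Scal(\ell)=c_\ell$.
\end{lemma}

\begin{proof}
Put $\Phi=\ell^{-n-1}A$. By \eqref{parts} we have $2\int_{\partial\Sigma}d\sigma=s_0\vol(\Sigma)$, so
$$\Phi(\xi)=\frac{2\beta_+(x_+-\xi)}{\ell(x_+)^{n+1}}+\int_\xi^{x_+}\bigl(s_0\ell^{-n-1}-c_\ell\,\ell^{-n-2}\bigr)(x-\xi)\,dx.$$
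This gives the differential equation and the conditions at $x_+$. The conditions at $x_-$ are the equations $\calf_\ell(x-x_-)=0$ and $\calf_\ell(1)=0$.

If $\Phi\leq0$ at an interior point, then $\Phi'$ takes the signs $+,-,+,-$ in this order, so $\Phi''$ takes the signs $-,+,-$. This is impossible, as $\Phi''$ has the sign of the affine function $s_0\ell-c_\ell$. Finally, for $H=A\oplus H_\Sigma$ formula \eqref{scal} reads $\ell^{-n-2}\Scal(\ell)=s_0\ell^{-n-1}-\Phi''$.
\end{proof}

\subsection{The Minimizing Rays}
For $n\geq3$ and $d\geq4$ let $M^{2n+1}_d$ be the Boothby-Wang manifold over $\bbc\bbp^1\times\bbc\bbp^{n-1}$ with polarization $\mathcal O(d,1)$. This class is primitive, so $M^{2n+1}_d$ is simply connected. The class $c_1(\cald)$ is $nd-2$ times a generator of $H^2(M^{2n+1}_d,\bbz)=\bbz$, so different values of $d$ give different contact manifolds. The polytope of the regular Reeb field is $P=[0,d]\times\Sigma$, where $\Sigma$ is the standard $(n-1)$-simplex. Here $\beta_\pm=1$, and the Fubini-Study metric has $s_0=2n(n-1)$.

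\begin{proposition}\label{highmin}
The minimum of $\bfE$ on the Sasaki cone of $M^{2n+1}_d$ is attained, and every minimizer is a nonconstant function of $x\in[0,d]$ alone.
\end{proposition}

\begin{proof}
For a positive affine function $z$ on an interval $[0,r]$ put
$$S_r=z(0)^{-n}+z(r)^{-n}+n(n-1)\int_0^rz^{-n},\qquad V_r=\int_0^rz^{-n-1},$$
and $E_r(z)=S_rV_r^{-n/(n+1)}$.

{\it Step 1. If $z=z_0+\tau x$ with $\tau\geq0$, then $E_r(z)$ is strictly increasing for $r\geq4$.} The derivative of $E_r$ has the sign of
\begin{equation}\label{sign}
(n+1)\bigl((n-1)z(r)-\tau\bigr)V_r-S_r.
\end{equation}
We have $z_0^{-n}=z(r)^{-n}+n\tau V_r$ and $\int_0^rz^{-n}\leq z(r)V_r$. Also
$$V_r\geq z(r)^{1-n}\int_0^rz^{-2}=\frac r{z_0}\,z(r)^{-n}.$$
Hence $S_r\leq\bigl(2z_0/r+n\tau+n(n-1)z(r)\bigr)V_r$, and \eqref{sign} is at least
$$\Bigl(\bigl((n-1)r-2\bigr)\frac{z_0}r+\bigl((n-1)r-2n-1\bigr)\tau\Bigr)V_r.$$
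This is positive for $n\geq3$ and $r\geq4$.

{\it Step 2. Symmetrization.} Let $\ell\in\gt^+$, and let $z_i(x)=y_i+\tau x$, $1\leq i\leq n$, be its values at the vertices of $\{x\}\times\Sigma$. After reflecting the interval we may assume $\tau\geq0$. Put $G=(\prod z_i)^{1/n}$ and $e=\sum1/z_i$. On a standard $m$-simplex with vertex values $z_i$ one has
$$\int\ell^{-m-1}=\frac1{m!\prod z_i},\qquad\int\ell^{-m-2}=\frac{\sum1/z_i}{(m+1)!\prod z_i}.$$
Applying this to $\Sigma$ and its facets gives
\begin{align*}
\tfrac12(n-1)!\,\bfS(\ell)&=G(0)^{-n}+G(d)^{-n}+\int_0^dG^{-n}\Bigl(e\sum z_i-n\Bigr)dx,\\
(n-1)!\,\bfV(\ell)&=\frac1n\int_0^dG^{-n}e\,dx.
\end{align*}
Define a new variable $\tilde x\in[0,r]$ by $d\tilde x=\frac1nGe\,dx$. Since $dG/dx=\frac\tau nGe$, we have $G=G(0)+\tau\tilde x$. Call this affine function $z$.

The inequalities between the means give $Ge\geq n$ and $\sum z_i\geq nG$. Thus $r\geq d$, with equality only if all the $y_i$ agree, and
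$$\Bigl(e\sum z_i-n\Bigr)dx\geq(n-1)Ge\,dx=n(n-1)\,d\tilde x.$$
It follows that $\bfE(\ell)\geq C_nE_r(z)$, where $C_n$ is the constant for which $\bfE=C_nE_d$ on functions of $x$ alone. If the $y_i$ do not all agree, then Step 1 gives $\bfE(\ell)>C_nE_d(z)$. So it suffices to minimize among functions of $x$ alone, and there are no other minimizers. For these functions $E_d(z)\to\infty$ when $z(0)/z(d)$ tends to $0$ or $\infty$, so the minimum is attained.

{\it Step 3. Constants do not minimize.} With $\mu=n(n-1)d$ we find
$$\log\frac{E_d\bigl(1+\epsilon(x-\frac d2)\bigr)}{E_d(1)}=\frac{nd^2\epsilon^2}{24}\Bigl((n+1)\frac{\mu+6}{\mu+2}-(n+2)\Bigr)+O(\epsilon^4).$$
The bracket is negative because $\mu>4n+2$.
\end{proof}

\begin{theorem}\label{highthm}
Let $n\geq3$ and $d\geq4$. Every minimizing ray in the Sasaki cone of $M^{2n+1}_d$ has a toric CSC Sasaki structure, and $\caly^\bbt(M^{2n+1}_d,\cald)<\Emin$.
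\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{highmin} and Lemma \ref{profile}. By the same proposition and the symmetry $x\mapsto d-x$, there is $z_0>0$ such that
$$\ell_1=z_0+x,\qquad\ell_2=z_0+d-x$$
are minimizers, and they have the same volume. Let $A_1,A_2$ be their profiles \eqref{Adef}. Uniqueness in \eqref{ode} gives $A_2(x)=A_1(d-x)$. If $t=\ell_1(\xi)/\ell_2(\xi)$, then $h_t=(1+t)\max(x-\xi,0)$, so
$$D(t)=(1+t)\,\vol(\Sigma)\,\ell_2(\xi)^{-n-1}\bigl(A_1(\xi)-A_2(\xi)\bigr).$$
By Proposition \ref{obs} it is enough to show that $A_1\neq A_2$.

Integrating \eqref{ode} we get, for some constants $a$ and $b$,
$$A_1=a\,\ell_1^{n+2}+b\,\ell_1^{n+1}+2\ell_1^2-\frac{c_{\ell_1}}{n(n+1)}\,\ell_1.$$
So $A_1'''$ has degree at most $n-1$ and is divisible by $\ell_1^{n-2}$. Suppose that $A_1(x)=A_1(d-x)$. Then $A_1'''$ is also divisible by $\ell_2^{n-2}$, and it vanishes at $d/2$. This makes $2n-3>n-1$ roots. Hence $a=b=0$ and $A_1''=4$. But $A_1$ is positive on $(0,d)$ and vanishes at both ends, so it cannot be convex.
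\end{proof}

This proves part (1) of the Main Theorem for $n\geq3$, as well as the Corollary. The count of roots fails for $n=2$, and we shall see in Section \ref{twinsec} that the conclusion can fail too. In dimension five we therefore need weights.

\section{The Five Dimensional Joins}\label{fivesec}
Let $k,p,q$ be positive integers with $\gcd(k,pq)=1$, and let $M_{k,p,q}$ be the contact reduction of $S^7$ by the circle with weights $(k,k,-p,-q)$. It is a join of $S^3$ with a weighted sphere $S^3_\bfw$. It is a simply connected toric contact manifold, and $c_1(\cald)$ is $2k-p-q$ times a generator. It is diffeomorphic to $S^2\times S^3$ if $p+q$ is even, and to the nontrivial $S^3$-bundle over $S^2$ otherwise \cite{BoPa14}.

The moment cone is $\{u_j\geq0,\ k(u_1+u_2)=pu_3+qu_4\}$. So we may take $P=[-1,1]^2$ with labels
$$\frac{1+x}k,\qquad\frac{1-x}k,\qquad\frac{1+y}p,\qquad\frac{1-y}q.$$
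All the functionals of Section \ref{setsec} make sense for real $k,p,q>0$. Multiplying the three parameters by a common factor only rescales them.

\subsection{The Minimizing Rays}
Each ray of $\gt^+$ has a unique representative
\begin{equation}\label{ell}
\ell=a\,\frac{1-y}2+b\,\frac{1+y}2+\tau x,\qquad a+b=1,\quad a,b>|\tau|.
\end{equation}
Assume in this section that $p,q>k$, and put
$$\nu=\sqrt{\frac k{p-k}}+\sqrt{\frac k{q-k}}.$$

\begin{proposition}\label{fivemin}
If $\nu<1$, then exactly two rays minimize $\bfE$, and they differ by the sign of $\tau\neq0$. If $\nu\geq1$, then exactly one ray does. It has $\tau=0$ and depends continuously on $(k,p,q)$. For $\nu\leq1$ the minimizers satisfy
\begin{equation}\label{minvalues}
c_\ell=6k,\qquad b-a=\frac k{p-k}-\frac k{q-k}.
\end{equation}
\end{proposition}

\begin{proof}
Put $X=a^2-\tau^2$ and $Y=b^2-\tau^2$. Then $Y-X=b-a$ and $X+Y+2(ab+\tau^2)=1$. The map $(a,b,\tau^2)\mapsto(X,Y)$ is a bijection onto
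$$\Omega=\{X,Y>0,\ \sqrt X+\sqrt Y\leq1\},$$
and $\tau=0$ corresponds to the curve $\sqrt X+\sqrt Y=1$. Direct integration gives
$$\bfV(\ell)=\frac2{XY},\qquad\bfS(\ell)=4\Bigl(\frac{2k(ab+\tau^2)}{XY}+\frac pX+\frac qY\Bigr)=\frac{4N}{XY},$$
where $N=k+(q-k)X+(p-k)Y$. Therefore
\begin{equation}\label{E3}
c_\ell=2N,\qquad\bfE(\ell)^3=\frac{16N^3}{XY}.
\end{equation}
In the coordinates $(\log X,\log Y)$ the function $\log(N^3/XY)$ is strictly convex and proper on $\bbr^2$, and $\Omega$ is closed and convex. So there is a unique minimum on $\Omega$, and it varies continuously with the parameters. By the inequality of arithmetic and geometric means, the unconstrained minimum is at
$$X=\frac k{q-k},\qquad Y=\frac k{p-k},\qquad N=3k.$$
This point is interior to $\Omega$ if $\nu<1$, and on its boundary if $\nu=1$. If $\nu>1$ it lies outside, and then the minimum on $\Omega$ is on the boundary.
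\end{proof}

\subsection{The Case of Two Rays}
We use the theorem of Legendre \cite{Leg11a,Leg11b} that on a toric contact 5-manifold whose moment cone has four facets, every Reeb field for which $\calf_\ell$ vanishes on affine functions has a toric CSC Sasaki structure.

\begin{theorem}\label{fivethm}
Suppose $k<p<q$ and $\nu<1$. Then both minimizing rays of $M_{k,p,q}$ have toric CSC Sasaki structures, and $\caly^\bbt(M_{k,p,q},\cald)<\Emin$.
\end{theorem}

\begin{proof}
The first assertion is Legendre's theorem. Let $\ell_1$ and $\ell_2$ be the minimizers \eqref{ell} with slopes $\tau>0$ and $-\tau$. They have the same volume, and $a<b$ by \eqref{minvalues}. So $\theta=\ell_1/\ell_2$ attains its maximum $t_0=(a+\tau)/(a-\tau)$ only at the vertex $(1,-1)$. We compute $D(t)$ as $t$ increases to $t_0$.

Take the labels $u=(1-x)/k$ and $v=(1+y)/p$ as coordinates. The area element is $kp\,du\,dv$, and $d\sigma$ is $kp\,du$ or $kp\,dv$ on the two edges through the vertex. We have $h_t=\max(\epsilon-m_1u-m_2v,0)$, where
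$$\epsilon=(a-\tau)(t_0-t),\qquad m_1=(t+1)k\tau,\qquad m_2=\tfrac12(t-1)p(b-a).$$
For $t$ near $t_0$ the support of $h_t$ is a small triangle, and
$$\int_{\partial P}h_t^2\,d\sigma=\frac{kp\,\epsilon^3(m_1+m_2)}{3m_1m_2},\qquad\int_Ph_t\,dx\,dy=\frac{kp\,\epsilon^3}{6m_1m_2}.$$
Since $c_{\ell_1}=c_{\ell_2}=6k$,
$$D(t)=2\int_{\partial P}\ell_2^{-3}\Bigl(\frac{t^3}{\theta^3}-1\Bigr)h_t\,d\sigma-6k\int_P\ell_2^{-4}\Bigl(\frac{t^3}{\theta^4}-1\Bigr)h_t\,dx\,dy.$$
On the triangle $t/\theta=1-h_t/\ell_1$. Thus $t^3/\theta^3-1=-3h_t/\ell_1+O(\epsilon^2)$ and $t^3/\theta^4-1=t_0^{-1}-1+O(\epsilon)$. It follows that
$$D(t)=\frac{kp\,\epsilon^3}{m_1m_2(a+\tau)(a-\tau)^3}\Bigl(k(t_0-1)-2(m_1+m_2)\Bigr)+O(\epsilon^4),$$
where $m_1,m_2$ may be evaluated at $t_0$. There $m_1=(t_0-1)ka$, and $1-2a=b-a$. So the bracket equals
$$-(t_0-1)(p-k)(b-a)\neq0.$$
Proposition \ref{obs} now applies.
\end{proof}

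The triples $(k,p,q)=(1,5,q)$ with $q\geq6$ satisfy the hypotheses and are distinguished by $c_1(\cald)$. This completes the proof of part (1) of the Main Theorem.

\begin{example}
For $(k,p,q)=(1,5,7)$ the manifold is $S^2\times S^3$. Here $X=\frac16$ and $Y=\frac14$, which gives $a=\frac{11}{24}$, $b=\frac{13}{24}$ and $\tau=\pm\frac5{24}$. The minimizing rays are those of $12\pm5x+y$, and both are quasi-regular.
\end{example}

\subsection{The Case of One Ray}
One might hope for a positive answer when the minimizing ray is unique. This also fails.

\begin{theorem}\label{onethm}
There are infinitely many $M_{k,p,q}$ with a unique minimizing ray $\ell$, and a toric CR structure $H$ for which $\Scal(\ell)$ is constant and $\ell$ is not a local minimum of $\EH_H$.
\end{theorem}

\begin{proof}
Consider real parameters with $\nu\geq1$. The minimizer $\ell$ depends only on $y$. Apply Lemma \ref{profile} in the variable $y$, with $H_\Sigma=k(1-x^2)$. We get $H=k(1-x^2)\oplus B(y)$ with $B'(-1)=2p$ and $\Scal(\ell)=c_\ell$. By \eqref{firstvar}, $\ell$ is a critical point of $\EH_H$. Let $Q$ be the Hessian of $\EH_H$ there. By Proposition \ref{fivemin} and \eqref{Adef}, $Q(g,g)$ is continuous in the parameters for each fixed $g\in C^\infty(P)$.

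We claim that $Q$ has a negative direction when $\nu=1$ and $p\neq q$. In this case $(a^2,b^2)$ is a critical point of $N^3/XY$. So \eqref{E3} gives $\bfE(\ell+\tau x)=\bfE(\ell)+O(\tau^4)$, that is, $Q(x,x)=0$. Suppose $Q\geq0$. Then $Q(x,g)=0$ for all $g$. Since $c_{\ell+\tau x}$ is even in $\tau$, differentiating \eqref{firstvar} shows that
\begin{equation}\label{jacobi}
\frac{d}{d\tau}\Big|_{\tau=0}\Scal(\ell+\tau x)=0\quad\text{on }P.
\end{equation}
At the vertex $(1,-1)$ we have $H=0$, $\Delta x=2k$ and $\Delta\ell=-p(b-a)$. So at this vertex \eqref{scal} becomes
$$\Scal(\ell+\tau x)=(a+\tau)s-12k\tau+6p(b-a).$$
Now \eqref{jacobi} gives $s=12k$ there, and $\Scal(\ell)=6k$ then gives $(p-k)(b-a)=0$. This contradicts \eqref{minvalues}, and the claim follows.

Fix a point $(1,p_0,q_0)$ with $\nu=1$, $p_0\neq q_0$, and $p_0,q_0\notin\bbz$. The negative direction persists for all $(k,p,q)$ with $\nu>1$ and $(p/k,q/k)$ close to $(p_0,q_0)$. For every large prime $k$ this open set contains a point with $p,q$ integers prime to $k$. Since $|2k-p-q|\to\infty$, we obtain infinitely many contact manifolds.
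\end{proof}

\section{The Circle Bundles over $\bbc\bbp^1\times\bbc\bbp^1$}\label{twinsec}
Finally let $p=q$. Then $M_{k,p,p}$ is a Boothby-Wang manifold over $\bbc\bbp^1\times\bbc\bbp^1$, and the ratio of the two areas is $r=p/k$. It has $c_1(\cald)\neq0$ unless $r=1$. We rescale the labels so that $(k,p,q)=(1,r,r)$.

We regard functions on $P$ as $T^2$-invariant functions on $S^2\times S^2$, with $x,y$ the two height functions. Integrals, inner products and norms in this section refer to the normalized volume. With $u=1/f$, formula \eqref{EH1} shows that $\EH_H(f)$ is a constant multiple of
\begin{equation}\label{quot}
R(u)=\frac{\<Lu,u\>}{\|u\|_3^2},\qquad L=\Delta+\frac s6.
\end{equation}

\subsection{A Sharp Sobolev Inequality}
The homogeneous structure is $H=(1-x^2)\oplus r(1-y^2)$, with $s=2+2r$. We use the inequality of Bidaut-V\'eron and V\'eron \cite{BVV91} and Beckner \cite{Bec93}: for positive functions on the unit sphere $S^2$,
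\begin{equation}\label{beckner}
\|v\|_3^2\leq\|v\|_2^2+\tfrac12\|dv\|_2^2,
\end{equation}
with equality only for constants.

We also use a standard form of the Hausdorff-Young inequality. On a compact homogeneous space let $v=\sum v_j$, where the $v_j$ lie in mutually orthogonal invariant spaces of dimensions $d_j$. Then for any $\mu_j>0$
\begin{equation}\label{HY}
\|v\|_3^2\leq\Bigl(\sum d_j\mu_j^{-3}\Bigr)^{1/3}\sum\mu_j\|v_j\|_2^2.
\end{equation}
Indeed $\|v_j\|_\infty\leq d_j^{1/2}\|v_j\|_2$, so Riesz-Thorin interpolation gives $\|v\|_3^{3/2}\leq\sum d_j^{1/4}\|v_j\|_2^{3/2}$, and \eqref{HY} follows from H\"older's inequality.

\begin{proposition}\label{sobolev}
If $\frac15\leq r\leq5$, then for the homogeneous structure the constants are the only positive minimizers of $R$. Thus the homogeneous contact form is the unique Yamabe minimizer up to scale, and $\caly^\bbt(M_{k,p,p},\cald)=\Emin$.
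\end{proposition}

\begin{proof}
Let $d_1,d_2$ be the differentials along two unit spheres. The assertion is the inequality
$$3k\|d_1u\|_2^2+3p\|d_2u\|_2^2+(k+p)\|u\|_2^2\geq(k+p)\|u\|_3^2$$
together with its equality case. This is linear in $(k,p)$, so by symmetry it suffices to treat $r=5$. Then $L=\Delta+2$ has the eigenvalues $2+j(j+1)+5m(m+1)$ on invariant spaces of dimensions $(2j+1)(2m+1)$. We must show that $\|u\|_3^2\leq\frac12\<Lu,u\>$.

Write $u=u_0+u_1$, where $u_0>0$ is the average of $u$ over the second sphere. Let $v$ be the $L^2$ norm of $u_1$ over the second sphere, which is a Lipschitz function on the first. Put $\alpha^2=\frac12\<Lu_0,u_0\>$ and $\gamma^2=\frac12\<Lu_1,u_1\>$. Then
$$\tfrac12\<Lu,u\>=\alpha^2+\gamma^2,\qquad\int u^3=\int u_0^3+3\int u_0v^2+\int u_1^3,$$
and $\|u_0\|_3\leq\alpha$ by \eqref{beckner}.

For $\beta>0$ the arithmetic mean of $\beta+j^2$ and $\beta+(j+1)^2$ is $\beta+\frac12+j(j+1)$. Hence
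$$\frac{2(2j+1)}{(\beta+\frac12+j(j+1))^3}\leq\frac1{(\beta+j^2)^2}-\frac1{(\beta+(j+1)^2)^2},$$
and summation gives, for $\lambda>\frac12$,
\begin{equation}\label{sum}
\sum_{j\geq0}\frac{2j+1}{(\lambda+j(j+1))^3}\leq\frac1{2(\lambda-\frac12)^2}.
\end{equation}
Only the modes $m\geq1$ occur in $u_1$, so $\|dv\|_2^2+12\|v\|_2^2\leq2\gamma^2$. For $\lambda=12$ the sum \eqref{sum} is less than $6^{-3}$, and \eqref{HY} gives $\|v\|_3^2\leq\gamma^2/3$. Again by \eqref{sum},
$$\sum_{j\geq0,\,m\geq1}\frac{(2j+1)(2m+1)}{(2+j(j+1)+5m(m+1))^3}\leq\sum_{m\geq1}\frac{2m+1}{50m^2(m+1)^2}=\frac1{50},$$
so \eqref{HY} gives $\|u_1\|_3^3\leq\frac25\gamma^3$. Altogether
$$\|u\|_3^3\leq\alpha(\alpha^2+\gamma^2)+\tfrac25\gamma^3.$$
On the other hand,
$$(\alpha^2+\gamma^2)^{3/2}-\alpha(\alpha^2+\gamma^2)=\frac{\gamma^2(\alpha^2+\gamma^2)}{\alpha+\sqrt{\alpha^2+\gamma^2}}\geq\tfrac12\gamma^3.$$
This proves the inequality. Equality forces $\gamma=0$ and then equality in \eqref{beckner}, so $u$ is constant.
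\end{proof}

\subsection{Twin Minimizers}
Now let $r=5+4\kappa$ with $\kappa>0$. By Proposition \ref{fivemin} and its proof, the minimizing rays are those of
$$\ell_\pm=x_0\pm x,\qquad x_0^2=1+\kappa^{-1}.$$
These are the rays found in \cite{Leg11b}. They are CSC for one and the same CR structure, as in \cite{BHLT25}, namely
$$H_\kappa=A\oplus r(1-y^2),\qquad A=(1-x^2)\bigl(1+\kappa(1-x^2)\bigr).$$
To check this, note that $A(-x_0)=0$ and $A''(-x_0)=2r$. So $A$ equals $r\ell_+^2$ plus a linear combination of $\ell_+,\ell_+^3,\ell_+^4$. It follows that $\Scal(\ell_+)=2r\ell_+-\ell_+^4(\ell_+^{-3}A)''$ is constant. As $A$ is even, the same holds for $\ell_-$.

\begin{theorem}\label{twinthm}
There is $\epsilon>0$ such that for $5<p/k<5+\epsilon$ the Yamabe minimizers of $H_\kappa$ on $M_{k,p,p}$ are exactly the positive multiples of $\ell_+^{-1}\eta$ and $\ell_-^{-1}\eta$. In particular $\caly^\bbt(M_{k,p,p},\cald)=\Emin$.
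\end{theorem}

\begin{proof}
For real $\kappa$ near $0$ the $H_\kappa$ define a smooth family of metrics on $S^2\times S^2$. They have the same volume form, and they are invariant under $T^2$ and under $x\mapsto-x$. Let $L_\kappa$ and $R_\kappa$ be as in \eqref{quot}. The exponent $3$ is subcritical in dimension four, so $R_\kappa$ has smooth positive minimizers among invariant functions. We scale positive critical points so that
\begin{equation}\label{EL}
L_\kappa u=2u^2.
\end{equation}
They are then critical points of $I_\kappa(u)=\frac12\<L_\kappa u,u\>-\frac23\int u^3$, and
\begin{equation}\label{values}
R_\kappa(u)=2\|u\|_3,\qquad I_\kappa(u)=\tfrac1{24}R_\kappa(u)^3.
\end{equation}

As $\kappa\to0$ the minimum of $R_\kappa$ tends to that of $R_0$, which is $2$ by Proposition \ref{sobolev}. So the minimizers are bounded in $W^{1,2}$, and by \eqref{EL} and elliptic regularity in every $C^j$. Any limit is a minimizer of $R_0$ that solves \eqref{EL} and has $\|u\|_3=1$. It is positive by the maximum principle, so it equals $1$ by Proposition \ref{sobolev}. Hence all minimizers converge smoothly to $1$. The multiples $u_\pm$ of $1/\ell_\pm$ that solve \eqref{EL} also converge to $1$, since $x_0\to\infty$.

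The linearization of \eqref{EL} at $(u,\kappa)=(1,0)$ is $\Delta-2$. Its kernel on invariant functions is spanned by $x$. By Lyapunov-Schmidt reduction there is a smooth family
$$u(t,\kappa)=1+tx+w(t,\kappa),\qquad\<w,x\>=0,$$
solving \eqref{EL} modulo multiples of $x$. Put $W(t,\kappa)=I_\kappa(u(t,\kappa))$. The invariant solutions of \eqref{EL} near $1$ are exactly the $u(t,\kappa)$ with $\partial_tW=0$. The reflection $x\mapsto-x$ takes $u(t,\kappa)$ to $u(-t,\kappa)$, so $W$ is even in $t$.

At $\kappa=0$ we have $(\Delta-2)(x^2-1)=4x^2$, so $w=\frac12t^2(x^2-1)+O(t^3)$. Therefore
$$\partial_tW(t,0)=-2\<(tx+w)^2,x\>=\tfrac4{15}t^3+O(t^4).$$
Thus $\partial_t^4W>0$ near the origin. For each small $\kappa$ the odd function $\partial_tW$ is then strictly convex on a fixed interval $0<t<t_1$. It has at most one zero there, and it is negative between $0$ and such a zero.

For small $\kappa>0$ the solutions $u_\pm$ are not even in $x$. So they correspond to $t=\mp t_\kappa$ with $t_\kappa\neq0$. The only other solution near $1$ is $u(0,\kappa)$, and $W(t_\kappa,\kappa)<W(0,\kappa)$. By \eqref{values} the minimizers are exactly $u_+$ and $u_-$.
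\end{proof}

The interval $(5,5+\epsilon)$ contains infinitely many fractions $p/k$, and $|2k-2p|$ is unbounded on them. This gives part (3) of the Main Theorem.

\begin{remark}
Our argument gives no value for $\epsilon$, and we do not know whether Theorem \ref{twinthm} holds for all $p/k>5$. Nor do we know the value of $\caly^\bbt(M,\cald)$ in Theorems \ref{highthm}, \ref{fivethm} and \ref{onethm}. In the first two, no toric CR structure has a Sasaki Yamabe minimizer, since every toric Sasaki form has $\EH\geq\Emin$.
\end{remark}

\begin{thebibliography}{ACGT04}

\bibitem[AC21]{ApCa21} V. Apostolov and D. M. J. Calderbank, \emph{The CR geometry of weighted extremal K\"ahler and Sasaki metrics}, Math. Ann. \textbf{379} (2021), 1047--1088.

\bibitem[ACGT04]{ACGT04} V. Apostolov, D. M. J. Calderbank, P. Gauduchon, and C. W. T{\o}nnesen-Friedman, \emph{Hamiltonian 2-forms in K\"ahler geometry. II. Global classification}, J. Differential Geom. \textbf{68} (2004), 277--345.

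\bibitem[AMT22]{AMT22} V. Apostolov, G. Maschler, and C. W. T{\o}nnesen-Friedman, \emph{Weighted extremal K\"ahler metrics and the Einstein-Maxwell geometry of projective bundles}, Comm. Anal. Geom. \textbf{30} (2022).

\bibitem[Bec93]{Bec93} W. Beckner, \emph{Sharp Sobolev inequalities on the sphere and the Moser-Trudinger inequality}, Ann. of Math. \textbf{138} (1993), 213--242.

\bibitem[BVV91]{BVV91} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991), 489--539.

\bibitem[BHLT17]{BHLT17} C. P. Boyer, H. Huang, E. Legendre, and C. W. T{\o}nnesen-Friedman, \emph{The Einstein-Hilbert functional and the Sasaki-Futaki invariant}, Int. Math. Res. Not. IMRN (2017), 1942--1974.

\bibitem[BHLT25]{BHLT25} C. P. Boyer, H. Huang, E. Legendre, and C. W. T{\o}nnesen-Friedman, \emph{Twins in K\"ahler and Sasaki geometry}, 2025.

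\bibitem[BP14]{BoPa14} C. P. Boyer and J. Pati, \emph{On the equivalence problem for toric contact structures on $S^3$-bundles over $S^2$}, Pacific J. Math. \textbf{267} (2014), 277--324.

\bibitem[BT21]{BoTo21} C. P. Boyer and C. W. T{\o}nnesen-Friedman, \emph{Constant scalar curvature Sasaki metrics and projective bundles}, arXiv preprint, 2021.

\bibitem[CS18]{CoSz18} T. C. Collins and G. Sz\'ekelyhidi, \emph{K-semistability for irregular Sasakian manifolds}, J. Differential Geom. \textbf{109} (2018), 81--109.

\bibitem[Don02]{Don02} S. K. Donaldson, \emph{Scalar curvature and stability of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[Gua95]{Gua95} D. Guan, \emph{Existence of extremal metrics on compact almost homogeneous K\"ahler manifolds with two ends}, Trans. Amer. Math. Soc. \textbf{347} (1995), 2255--2262.

\bibitem[Hwa94]{Hwa94} A. D. Hwang, \emph{On existence of K\"ahler metrics with constant scalar curvature}, Osaka J. Math. \textbf{31} (1994), 561--595.

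\bibitem[JL88]{JeLe88} D. Jerison and J. M. Lee, \emph{Extremals for the Sobolev inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math. Soc. \textbf{1} (1988), 1--13.

\bibitem[LLS25]{LLS25} A. Lahdili, E. Legendre, and C. Scarpa, \emph{The CR Yamabe invariant and constant scalar curvature Sasaki metrics}, arXiv preprint, 2025.

\bibitem[Leg11a]{Leg11a} E. Legendre, \emph{Toric geometry of convex quadrilaterals}, J. Symplectic Geom. \textbf{9} (2011), 343--385.

\bibitem[Leg11b]{Leg11b} E. Legendre, \emph{Existence and non-uniqueness of constant scalar curvature toric Sasaki metrics}, Compos. Math. \textbf{147} (2011), 1613--1634.

\bibitem[LST26]{LST26} E. Legendre, C. Scarpa, and C. W. T{\o}nnesen-Friedman, \emph{The toric CR Yamabe problem}, arXiv:2607.27441.

\bibitem[Oba71]{Oba71} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

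\bibitem[Wan15]{Wan15} X. Wang, \emph{On a remarkable formula of Jerison and Lee in CR geometry}, Math. Res. Lett. \textbf{22} (2015), 279--299.

\end{thebibliography}

\end{document}
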